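\documentclass[twocolumn,aps,prl,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A Universal Wall Law for Growth Inside a Corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the equation of motion of three-dimensional corner growth near the
walls, through the first order at which layers interact. The interaction has
the form conjectured by Olejarz, Krapivsky, Redner, and Mallick for every step
orientation, up to one universal constant, which we express through independent
directed landscapes. The law holds at all heights between the lattice scale and
the size of the crystal.
\end{abstract}

\maketitle

In Ref.~\cite{Letter}, Olejarz, Krapivsky, Redner, and Mallick studied a
crystal that fills an octant as cubes attach to its inner corners at unit rate.
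In terms of the slopes $p=-z_x$ and $q=-z_y$, the equation of motion that they
proposed for the height $z(x,y;t)$ is
\begin{equation}
\label{conj}
z_t=\frac{pq}{p+q}\left[1-\frac{pq}{(1+p)(1+q)}\right]\equiv R\,.
\end{equation}
It gives the speed $w=1/8$ along the diagonal, while simulations give
$0.1261(2)$~\cite{Letter} and $0.12606(2)$~\cite{SR}. Their Reply~\cite{Reply}
points out that symmetry also allows equations such as
\begin{equation}
\label{family}
z_t=R\,\frac{(1+p+q)^\nu}{1+p^\nu+q^\nu}\,,
\end{equation}
which can be tuned to the data. It favors \eqref{conj} for its simplicity and
asks for a derivation of the correct equation. The factor $pq/(p+q)$ is the
exact speed for noninteracting layers~\cite{Rost}. We know of no published
derivation of any term beyond it.

Here we prove that the true equation of motion satisfies
\begin{equation}
\label{main}
z_t=\frac{pq}{p+q}\,\bigl[1-Kpq+o(pq)\bigr]
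\end{equation}
as $p,q\to0$ at any fixed ratio, with \emph{one and the same} constant
$0<K<\infty$ for all ratios. Such slopes occur where the crystal meets the wall
$z=0$, and the other walls follow by symmetry. Equation~\eqref{conj} has exactly
this form, with $K=1$. We identify $K$ but do not evaluate it, so whether
\eqref{conj} is exact remains open.

We obtain \eqref{main} together with a stronger statement about individual
layers. Let $G(u,m)$ be the time at which the cube above
$u\in\mathbb{Z}_{\ge0}^2$ in the $m$th layer is deposited. Fix $x,y>0$ and put
$\sigma=(\sqrt x+\sqrt y)^{4/3}(xy)^{-1/6}$. Whenever $m\to\infty$ and
$n/m\to\infty$, at any rates,
\begin{equation}
\label{layers}
\frac{G\bigl((\lfloor nx\rfloor,\lfloor ny\rfloor),m\bigr)-n(\sqrt x+\sqrt y)^2}
{\sigma\,n^{1/3}m^{2/3}}\longrightarrow\kappa
\end{equation}
in probability. The constant $\kappa$ is defined in \eqref{kappa} below, and
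$K=4\kappa^3/27$. For fixed $m$, the left side of \eqref{layers} converges in
law to $m^{-2/3}M_m$, with $M_m$ as in \eqref{stack}.

The case $m=1$ is Johansson's theorem~\cite{Joh}. The exponent $2/3$ appears in
the solution of the conjectured equation~\cite{Letter,OK}. The closest rigorous
analog of \eqref{layers} that we know is the square-root law for planar growth
near an axis, where independent Brownian motions play the role that directed
landscapes play here~\cite{GW,Martin}. For equilibrium crystals, the
corresponding $3/2$ law at a facet edge is also known to have a universal
amplitude~\cite{facet}.

We use the last-passage description. Give the lattice sites independent
exponential weights of mean one. Then $G(u,m)$ is the largest total weight of a
directed path from the corner to $(u,m)$. The rescaled passage times converge to
a continuous, concave, homogeneous function $g(x,y,z)$~\cite{Martin}, and the
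interface is the surface $g=t$. Since $g$ lies below its tangent planes, at
points of differentiability
\begin{equation}
\label{dual}
\frac1{z_t}=\sup_{x,y,z>0}\frac{g(x,y,z)}{px+qy+z}\,.
\end{equation}
This is the true equation of motion referred to in \eqref{main}.

The directed landscape $\cL(s,\tau;s',\tau')$~\cite{DOV} is a random continuous
function on $\tau<\tau'$, and $\cL(0,0;0,1)$ has the GUE Tracy-Widom law. We set
$\cL=0$ when the two points coincide and $\cL=-\infty$ for all other pairs with
$\tau'\le\tau$. Given independent copies $\cL_l$, define
\begin{equation}
\label{stack}
M_k(\pi;\pi')=\sup_{\pi_0=\pi,\,\pi_1,\dots,\,\pi_k=\pi'}\
\sum_{l=1}^k\cL_l(\pi_{l-1};\pi_l)\,,
\end{equation}
where the $\pi_l$ are points of the $(s,\tau)$ plane, and let
$M_k=M_k(0,0;0,1)$. Applying the translation, scaling, and shear symmetries of
the landscape~\cite{DOV} to all copies at once gives
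\begin{equation}
\label{sym}
M_k(s,\tau;s+S,\tau+T)\overset{d}{=}T^{1/3}M_k-S^2/T\,.
\end{equation}
The constant in \eqref{layers} is
\begin{equation}
\label{kappa}
\kappa=\sup_{k\ge1}\,k^{-2/3}\,\E M_k\,.
\end{equation}

To compare the lattice with this stack, rescale $n$ so that
$(x,y)=(\rho^2,\bar\rho^2)$ with $\bar\rho=1-\rho$, and put
$\chi=\rho\bar\rho$. For a large parameter $h$ and $u\in\mathbb{Z}^2$, let
\begin{gather*}
\ell(u)=\frac{u_1}{\rho}+\frac{u_2}{\bar\rho}\,,\qquad
\tau(u)=\frac{\ell(u)}{\chi h^3}\,,\\
s(u)=\frac1{2\chi h^2}
\left(\frac{\bar\rho u_1}{\rho}-\frac{\rho u_2}{\bar\rho}\right),
\end{gather*}
and $\pi(u)=(s(u),\tau(u))$. For $u\le u'$, let $G_l(u,u')$ be the planar
passage time within layer $l$, endpoints included. Set
\begin{align*}
L_l(u,u')&=[G_l(u,u')-\ell(u'-u)]/h\,,\\
X_k(u,u')&=\max_{u=u^0\le\dots\le u^k=u'}\ \sum_{l=1}^kL_l(u^{l-1},u^l)\,.
\end{align*}
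Splitting a path where it changes layer gives the identity
$G(u,m)=\ell(u)+hX_m(0,u)$. Below, $C$ and $h_0$ depend only on $\rho$, and
$h\ge h_0$.

We need three known facts about a single layer.

(i) Along any sequence $h\to\infty$, there is a coupling in which
$L(u,u')-\cL(\pi(u);\pi(u'))\to0$ almost surely, uniformly while
$(\pi(u);\pi(u'))$ stays in a compact subset of $\{\tau<\tau'\}$. This is
Theorem~1.7 of Dauvergne and Vir\'ag~\cite{DV}. Their time coordinate differs
from ours by $O(1/h)$ on compact sets, and endpoint conventions change $L$ by
$O(h^{-1}\log h)$. Neither affects the limit.

(ii) For $0<\alpha<\beta<1$, the passage time $G_1$ across an $n_1\times n_2$
rectangle satisfies
\[
\ln\E\,e^{(\beta-\alpha)G_1}\le
\int_\alpha^\beta\Bigl(\frac{n_1}{r}+\frac{n_2}{1-r}\Bigr)dr\,.
\]
Indeed, equality holds once suitable nonnegative boundary weights are added.
This is an identity of Rains; see Proposition~2.1 of Ref.~\cite{EJS}.

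(iii) The negative parts of $L(u,u')$ are uniformly integrable when $\pi(u'-u)$
stays in a compact subset of $\{\tau>0\}$. This follows from the Laguerre
representation of the passage time~\cite{Joh} and the lower-tail bound of
Ref.~\cite{LR}.

We first establish a bound that is uniform in $h$ and in the number of layers.
Let $\Delta=u'-u\ge0$ and $(s,\tau)=\pi(\Delta)$. The function
$f(r)=\Delta_1/r+\Delta_2/(1-r)$ satisfies $f(\rho)=\ell(\Delta)$,
$f'(\rho)=-2h^2s$, and $f''\le Ch^3\tau$ near $\rho$. For $0<\theta\le1$, apply
(ii) on $[\rho,\rho+\theta/h]$ if $s\ge0$, and on $[\rho-\theta/h,\rho]$
otherwise. This gives
\begin{equation}
\label{mgf}
\ln\E\,e^{\theta L(u,u')}\le1-\theta^2|s|+C\theta^3\tau\,.
\end{equation}

Now tile the $(s,\tau)$ plane by unit squares. Let the square $B'$ be displaced
from $B$ by $(i,j)$, and let $Y$ be the maximum of $L(u,u')$ over ordered pairs
with $\pi(u)\in B$ and $\pi(u')\in B'$. To bound $Y$ we extend paths to fixed
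endpoints, a device used in Ref.~\cite{BSS}. Choose sites $u_-$ and $u_+$ in the
squares two time steps before $B$ and after $B'$.

Scan the sites $u'$ of $B'$ in order of increasing $u'_1+u'_2$, and stop at the
first with $\max_uL(u,u')>a$. Only weights on or below its antidiagonal have
been revealed. The continuation from $u'+e_1$ to $u_+$ is therefore independent
of them, and by (i) it has $L\ge-C$ with probability at least $1/2$. Repeating
the argument backward for the sites of $B$ gives
\[
\Prob(Y>a)\le4\,\Prob\bigl(L(u_-,u_+)>a-C\bigr).
\]
Hence \eqref{mgf} implies
$\E e^{\theta Y}\le C\exp(-\theta^2|i|+C\theta^3j)$.

Given $\Lambda>0$, choose $\theta\le1$ with $C\theta^2\le\Lambda/2$. Sum over
the squares visited by a chain $u^0\le\dots\le u^k$, noting that $j\ge0$ at each
step and that the layers are independent. We obtain
\begin{equation}
\label{apriori}
\E\max\exp\Bigl\{\theta\sum_{l=1}^k
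\bigl[L_l-\Lambda\tau_l+\tfrac{\theta}{2}|s_l|\bigr]\Bigr\}\le e^{Ak}.
\end{equation}
The maximum is over all chains that start in a given unit square,
$L_l=L_l(u^{l-1},u^l)$, and $(s_l,\tau_l)=\pi(u^l-u^{l-1})$. The constants
$\theta$ and $A$ depend only on $\rho$ and $\Lambda$.

We next show that, for fixed $k$ and $h\to\infty$,
\begin{equation}
\label{finite}
X_k(u,u')\Rightarrow M_k(\pi;\pi')
\end{equation}
whenever $\pi(u)\to\pi$ and $\pi(u')\to\pi'$, with $\pi'$ strictly later than
$\pi$. Couple each layer to its own landscape by (i). Any chain in \eqref{stack}
of finite value can be approximated by lattice sites, using a single site for
repeated points. A repeated site contributes a nonnegative weight, so
$\liminf X_k\ge M_k(\pi;\pi')$.

For the converse we must control distant points and short steps. Take
$\Lambda=1$. Since $X_k$ is bounded below in probability, \eqref{apriori} shows
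that the optimal chain lies in a fixed bounded region with probability close to
one. Now apply \eqref{apriori} to one layer with $h$ replaced by
$2^{-b}h\ge h_0$, where $b$ is a positive integer. The region meets $O(32^b)$
of the smaller squares. By Markov's inequality, outside an event of probability
$O(32^be^{-\theta b^2})$, every step in the region with $\tau_l\le8^{-b}$ obeys
\begin{equation}
\label{short}
L_l\le2^{-b}(b^2+1)-\theta\,2^{b-1}|s_l|\,.
\end{equation}
These probabilities are summable in $b$. Thus for every $\epsilon>0$ there are
a bounded region, an integer $b_0$, and events $E_h$ of probability at least
$1-\epsilon$ on which the optimal chain stays in the region and \eqref{short}
holds for all admissible $b\ge b_0$.

Along any subsequence on which $E_h$ occurs, pass to a further subsequence on
which the points of the optimal chain converge. Steps of positive limiting
duration converge to their landscape values by (i). By \eqref{short}, the other
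steps contribute at most zero in the limit, and they tend to $-\infty$ unless
their endpoints merge. So $\limsup X_k\le M_k(\pi;\pi')$ along this subsequence.
By Fatou's lemma, the probability that $E_h$ occurs and
$X_k>M_k(\pi;\pi')+\epsilon$ tends to zero. This proves \eqref{finite}, and with
it the assertion about fixed $m$.

We can now check that $0<\kappa<\infty$. Equations \eqref{sym},
\eqref{apriori}, and \eqref{finite} give $k^{1/3}\E M_k\le Ck$. Also, $M_k$ is
at least the maximum of $k$ independent Tracy-Widom variables, whose mean is
positive for large $k$. The passage values from $(0,i)$ to $(0,j)$ through the
landscapes $i+1,\dots,j$ form a stationary, ergodic, superadditive array.
Kingman's theorem and \eqref{sym} therefore yield
\begin{equation}
\label{lln}
k^{-2/3}M_k\longrightarrow\kappa\quad\text{in probability.}
\end{equation}

The main point is that the limits $h\to\infty$ and $k\to\infty$ may be taken in
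either order. Let $u=(\lfloor n\rho^2\rfloor,\lfloor n\bar\rho^2\rfloor)$ with
$n=\chi h^3m$, so that $\pi(u)$ is $(0,m)$ up to rounding. We claim that for
every $\eta>0$ there is an $h_1$ such that
\begin{equation}
\label{uniform}
\lim_{m\to\infty}\ \sup_{h\ge h_1}\
\Prob\bigl(|X_m(0,u)-\kappa m|>\eta m\bigr)=0\,.
\end{equation}

For the lower bound, fix $k$ with $k^{-2/3}\E M_k>\kappa-\eta/2$. Force the path
to leave layer $jk$ at the site nearest to $(0,jk)$, for
$1\le j<\lfloor m/k\rfloor$. The resulting pieces are independent, and they are
uniformly integrable by \eqref{apriori} and (iii). By \eqref{finite}, their
means exceed $(\kappa-\eta/2)k$ for all large $h$. The final piece has duration
between $k$ and $2k$ and is bounded below in probability. The weak law of large
numbers gives the lower half of \eqref{uniform}.

For the upper bound we use a block argument in the spirit of Ref.~\cite{GK}.
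Fix $\kappa'>\kappa$, put $\gamma=(\kappa'-\kappa)/3$, and choose
$0<\delta\le1$ with $(4+\frac43\kappa')\delta\le\frac34\gamma$. Tile the plane
by squares of side $\delta k$. When $B'$ is displaced from $B$ by
$(i,j)\delta k$, define
\[
Z_{ij}=\frac1k\max\Bigl[X_k(u,u')-\frac{\kappa'}{3}\bigl(2k+\tau(u'-u)\bigr)\Bigr],
\]
with the maximum over ordered pairs such that $\pi(u)\in B$ and $\pi(u')\in B'$.
All the estimates that follow are uniform in $B$.

Take $u_-$ at time $\delta k$ before the lower left corner of $B$, and $u_+$ at
time $\delta k$ after the upper left corner of $B'$. Join the maximizing pair to
$u_\pm$ through two additional layers. These layers are independent of the pair.
Up to rounding, each connection has duration between $\delta k$ and $2\delta k$
and spatial extent at most $\delta k$. By (i) and \eqref{sym}, each contributes
at least $-2\delta k$, with probability tending to one as $h\to\infty$ and then
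$k\to\infty$.

In the same limit, \eqref{sym}, \eqref{finite}, and \eqref{lln} bound
$X_{k+2}(u_-,u_+)/k$ by $\kappa T^{1/3}+o(1)$, where $T=(j+3)\delta$. Since
$T^{1/3}\le(2+T)/3$ and $\tau(u'-u)\ge(j-1)\delta k$, we find
\[
Z_{ij}\le-2\gamma+\bigl(4+\tfrac43\kappa'\bigr)\delta+o(1)\,.
\]
Thus, for every fixed $(i,j)$,
\begin{equation}
\label{near}
\lim_{k\to\infty}\limsup_{h\to\infty}\Prob(Z_{ij}>-\gamma)=0\,.
\end{equation}

To sum over $(i,j)$, use \eqref{apriori} with $\Lambda=\kappa'/6$ for each of
the $O(k^2)$ unit squares that meet $B$. This bounds $\E e^{\theta kZ_{ij}}$,
and Jensen's inequality then gives
\begin{equation}
\label{far}
\E\,e^{\lambda Z_{ij}}\le e^{\lambda[A_1-c\,\delta(|i|+j)]},
\qquad 0<\lambda\le\theta k\,,
\end{equation}
where $c,A_1>0$ do not depend on $h$, $k$, or $\lambda$. The pairs with
$c\,\delta(|i|+j)>A_1+1$ therefore have a total contribution that vanishes as
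$\lambda\to\infty$. Only finitely many pairs remain. For these, \eqref{far} and
the Cauchy-Schwarz inequality give
\[
\E\,e^{\lambda Z_{ij}}\le e^{-\lambda\gamma}
+e^{\lambda A_1}\,\Prob(Z_{ij}>-\gamma)^{1/2}
\]
when $2\lambda\le\theta k$. Choose first $\lambda$, then $k$, and then $h_1$
large. By \eqref{near}, we have
$\sum_{i,j}\sup_B\E e^{\lambda Z_{ij}}\le1/2$ for all $h\ge h_1$.

Finally, cut a path through $Jk$ layers into $J$ blocks of $k$ layers, and sum
over the squares in which the blocks end. The blocks are independent, so
\begin{equation}
\label{upper}
\Prob\Bigl(\exists u:\ X_{Jk}(0,u)>\frac{\kappa'}{3}\bigl[2Jk+\tau(u)\bigr]\Bigr)
\le2^{-J}.
\end{equation}
Since $X_m$ increases with $m$, taking $J=\lceil m/k\rceil$ completes the proof
of \eqref{uniform}. Because $hm=\chi^{-1/3}n^{1/3}m^{2/3}$, this proves
\eqref{layers}.

It remains to deduce \eqref{main}. Taking $m$ proportional to $n$ in
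\eqref{uniform} gives
\begin{equation}
\label{shape}
g(\rho^2,\bar\rho^2,\varepsilon)=1+[\kappa+o(1)]\,\chi^{-1/3}\varepsilon^{2/3}
\end{equation}
as $\varepsilon\to0$. The bound \eqref{upper} covers all endpoints, so for
$h\ge h_1$ it also gives
\begin{equation}
\label{plane}
g(x,y,z)\le\Bigl(1+\frac{\kappa'}{3\chi h^2}\Bigr)\ell(x,y)+\frac{2\kappa'h}{3}\,z
\end{equation}
throughout the octant. Now set $\rho=q/(p+q)$ and $v=pq/(p+q)$. Then
$px+qy=v\,\ell(x,y)$ and $v^2/\chi=pq$. Inserting \eqref{plane} into
\eqref{dual} with $h=3/(2\kappa'v)$ yields
\[
v/z_t\le1+\tfrac4{27}\kappa'^3\,pq
\]
for small $v$. Conversely, evaluate the ratio in \eqref{dual} at
$(\rho^2,\bar\rho^2,\varepsilon)$ with $\varepsilon=(2\kappa v/3)^3/\chi$. By
\eqref{shape},
\[
v/z_t\ge1+\bigl[\tfrac4{27}\kappa^3+o(1)\bigr]\,pq\,.
\]
Letting $\kappa'\downarrow\kappa$ proves \eqref{main} with $K=4\kappa^3/27$.

Equation~\eqref{shape} fixes the profile of the crystal along its whole line of
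contact with the wall. As this line is approached with $x/y$ fixed,
\begin{equation}
z\simeq\frac{2}{\sqrt{27K}}\,\frac{(xy)^{1/4}}{t}\,
\Bigl[t-(\sqrt x+\sqrt y)^2\Bigr]^{3/2}.
\end{equation}
The wall law also excludes the fitted equations. For $\nu\ne1$, the extra factor
in \eqref{family} differs from one by much more than $pq$ at small slopes. Both
families in Eq.~(10) of Ref.~\cite{Letter} contain a relative correction
proportional to $pq/(p+q)$ unless the mixing parameter vanishes. Among all these
candidates only \eqref{conj} has the correct form at the wall, which gives a
mathematical basis for the preference expressed in Ref.~\cite{Reply}.

The numerical discrepancy cannot, however, come from a difference between the
asymptotic speeds in flat and curved geometries, as Ref.~\cite{Reply} suggests
it might. This is a standard consequence of the shape theorem~\cite{Martin}. An
infinite flat $(1,1,1)$ interface has inverse speed $\max g$ over the simplex
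$x+y+z=3$, and by concavity and symmetry this maximum is $g(1,1,1)=1/w$.

Nor does symmetry force $K=1$. For any $K$, the equation
\[
\frac1{z_t}=\frac1R-(1-K)\,\frac{p+q+pq}{(1+p+q)^3}
\]
has all the required symmetries and obeys \eqref{main}. It reproduces the
measured $w$ for $K\approx0.8$, but it is only an interpolation and we do not
claim that it is exact. What we have proved is that \eqref{conj} is correct at
the wall through relative order $pq$ if and only if $\kappa^3=27/4$. Deciding
this equality, which concerns only the directed landscape, is the natural next
step.

\end{document}
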